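\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\begin{document}
\begin{center}
{\Large\bf A quark-charge test of the $Q^2\bar Q^2$ mechanism in $\sigma\to\gamma\gamma$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The two-photon coupling of the $\sigma$ is often split into a direct and a rescattering term, whose ratio is read as a sign of four-quark structure. So far the split has been defined only within models. We define it in QCD, through the dependence of the pole residue on the quark charges. The direct part then involves only isoscalar currents, and a dispersion relation determines it without a fit. Under three stated bounds on the neglected terms, with all errors added linearly, we find $\Gamma_{\rm dir}/\Gamma_{4q}<1/4$. The known exchanges alone give $0.03$. The same bounds exclude the charge patterns of $Q\bar Q$, glueball and direct diquark--antidiquark annihilation. The total two-photon coupling is an input.
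\end{abstract}

{\bf Motivation:}~The pole of the $\sigma$, or $f_0(500)$, is accurately known \cite{ccl}, but its composition is still debated \cite{pelaez}. A diquark--antidiquark state is an old proposal \cite{jaffe}. Photons couple to the charges of the constituents, so the decay $\sigma\to\gamma\gamma$ is a natural place to test it.

Ametller and Talavera \cite{AT} studied this decay at one loop in $\chi$PT with an explicit scalar $S_1$. They obtained a width of $0.126$ keV, and a ratio of direct to rescattering widths $\le1$, and they inferred a dominant $Q^2\bar Q^2$ component. Their errors allow either term to dominate.

For the total width the best results are dispersive: $1.7\pm0.4$ keV \cite{HPS}, $2.08\pm0.20$ keV \cite{Mou}, $2.05\pm0.21$ keV \cite{DP} and about $1.4$ keV \cite{DDV}. These works do not isolate a direct term. Models that do so find it small \cite{AS,MNO,MNW}, and Achasov and Shestakov \cite{AS} conclude that the decay is a four-quark transition. In each case, however, ``direct'' means a vertex of a chosen Lagrangian or a polynomial in a chosen parametrization. It is a fitted parameter and has no meaning outside the model.

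Here we replace the two terms by matrix elements of conserved QCD currents, and we bound their ratio. The main result is eq.~(\ref{main}). Varying the quark charges to separate quark-line topologies is a known device for the vacuum polarization \cite{DJ} and for light-by-light scattering \cite{BR,Ger}. To our knowledge it has not been used to determine the structure of the $\sigma\gamma\gamma$ residue.

\bigskip
{\bf Setting the scheme:}~We work in the isospin limit and couple the photon to $\sum_q e_q\bar q\gamma^\mu q$, with $q=u,d,s$ and arbitrary charges. Let $e^2H^{c}$ and $e^2H^{n}$ be the equal-helicity amplitudes for $\gamma\gamma\to\pi^+\pi^-$ and $\pi^0\pi^0$, in the conventions of \cite{HPS}. The physical Born term is $H^c=2M_\pi^2/(M_\pi^2-t)+(t\to u)$. The $I=0$ amplitude is $H=(2H^c+H^n)/\sqrt3$, and its angular average is the S-wave $h(s)$. We write $\beta=\sqrt{1-4M_\pi^2/s}$.

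The S-wave is a symmetric quadratic form, $h=\sum e_qe_{q'}h^{qq'}$. Isospin gives $h^{uu}=h^{dd}$ and $h^{us}=h^{ds}$. Hence $h=h_{4q}+h_{\rm dir}$ identically, with
\begin{align}
h_{4q}&=-(e_u-e_d)^2\,h^{ud}\,,\nonumber\\
h_{\rm dir}&=(e_u^2+e_d^2)(h^{uu}+h^{ud})+2e_s(e_u+e_d)h^{us}+e_s^2h^{ss}\,.
\label{split}
\end{align}
In $h_{4q}$ one photon couples to a $u$ line and the other to a $d$ line. For two flavours, (\ref{split}) is the only decomposition into a term with the charge factor of the pion loop, $(e_u-e_d)^2$, and one with that of $Q\bar Q$ annihilation, $e_u^2+e_d^2$. It therefore reproduces the split of \cite{AT} when the contact vertex obeys the OZI rule. We assign all strange-current terms to $h_{\rm dir}$. Each part is gauge invariant and independent of scales and field variables.

Elastic unitarity holds for each $h^{qq'}$. On the second sheet each one equals $h^{qq'}/S$, where $S=1+2i\beta T=e^{2i\delta}$ is the $I=J=0$ $\pi\pi$ S-matrix element. The $\sigma$ poles are the first-sheet zeros of $S$, and we call $s_\sigma$ the one in the upper half-plane. Ratios of residues are thus ratios of first-sheet values. With $\Gamma$ the total two-photon width, we define
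\begin{equation}
y=\frac{h_{\rm dir}(s_\sigma)}{h(s_\sigma)}\,,\qquad
\Gamma_{\rm dir}=|y|^2\,\Gamma\,,\qquad \Gamma_{4q}=|1-y|^2\,\Gamma\,.
\label{ydef}
\end{equation}
An annihilation mechanism with a definite charge factor predicts $y$ without any wave function. Inserting $e_u=2/3$ and $e_d=-1/3$ in (\ref{split}) gives table~\ref{mech}.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
Mechanism & Charge factor & $y$\\ \hline
$Q\bar Q$ or glueball, both photons on one quark loop (OZI limit) & $e_u^2+e_d^2$ & $1$\\
Charged-pion loop & $(e_u-e_d)^2$ & $0$\\
$[ud][\bar u\bar d]$ with $u\bar u\to\gamma$ and $d\bar d\to\gamma$ & $e_ue_d$ & $-5/4$\\
Loop of point-like $[ud]$ diquarks & $(e_u+e_d)^2$ & $10$\\ \hline
\end{tabular}
\caption{The direct fraction $y$ for four mechanisms.}
\label{mech}
\end{table}

\bigskip
{\bf Pion-pair production by isoscalar currents:}~Let $h[V]$ be the S-wave with both photons coupled to a current $V$. For the physical charges, (\ref{split}) becomes
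\begin{equation}
h_{\rm dir}=h[V_1]+h[V_2]\,,\qquad
V_1^\mu=\tfrac12(\bar u\gamma^\mu u+\bar d\gamma^\mu d)\,,\qquad
V_2^\mu=\tfrac13(V_1^\mu-\bar s\gamma^\mu s)\,.
\end{equation}
Here $V_2$ is the isoscalar part of the electromagnetic current. Both currents are isoscalar, which has three consequences.

{\sl i) No pion pole.} By $G$-parity $\langle\pi|V_i|\pi\rangle=0$. Gauge invariance gives $H=sA/2-s(s-4M_\pi^2)B$, with $A$ and $B$ free of kinematic singularities \cite{HPS}. Without a Born term, it follows that $h_{\rm dir}(0)=0$.

{\sl ii) A second, approximate zero.} Isoscalar fields drop out of the chiral covariant derivative. In the normal-parity Lagrangian they couple to pions first at ${\cal O}(p^6)$, through
\[
F_{\mu\nu}F^{\mu\nu}\langle\chi_+\rangle\,,\qquad
F_{\mu\nu}F^{\mu\nu}\langle u_\alpha u^\alpha\rangle\,,\qquad
F_{\mu\alpha}F^{\nu\alpha}\langle u^\mu u_\nu\rangle\,.
\]
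A loop with two anomalous vertices is ${\cal O}(p^8)$. The traceless part of the third operator does not contribute for equal helicities. The second operator gives a term proportional to $s(s-s_A)$, with $s_A=2M_\pi^2$.

The first operator also governs the quark-mass dependence of the vacuum polarization. Let $-\frac{e^2}{4}\Pi F_{\mu\nu}F^{\mu\nu}$ be the sum of the vacuum terms induced by $V_1$ and $V_2$. Since $\langle\chi_+\rangle=4M_\pi^2(1-\vec\pi^{\,2}/2F^2+\dots)$, we obtain
\begin{equation}
c:=\frac{h_{\rm dir}(s_A)}{s_A}=-\frac{\sqrt3\,M_\pi^2}{2F^2}\,\frac{\partial\Pi}{\partial M_\pi^2}+{\cal O}(M_\pi^4)\,.
\label{soft}
\end{equation}
The constant that would play the role of a free direct coupling thus vanishes in the chiral limit. A soft-pion zero is used in a similar way for $\gamma\gamma\to\pi^0\pi^0$ in \cite{DH}.

{\sl iii) Measured exchanges.} The crossed channel contains only states with $I^G=1^+$. The lightest resonances are the $\rho$ and the $b_1$. For an exchange of mass $M$, with $\Delta=M^2-M_\pi^2$, the standard amplitude is \cite{GMM}
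\begin{equation}
H_R=-2\sqrt3\,\eta\,C\,s\left[\frac{t}{M^2-t}+\frac{u}{M^2-u}\right],\qquad
C=10\times\frac{3M^3\,\Gamma(R^\pm\to\pi^\pm\gamma)}{\alpha\,\Delta^3}\,.
\label{exch}
\end{equation}
The sign is $\eta=+1$ for the $\rho$ (magnetic dipole) and $\eta=-1$ for the $b_1$ (electric dipole). The measured decays proceed through $V_2$. Neglecting $\langle R|\bar s\gamma^\mu s|\pi\rangle$, the current $V_1$ has three times this amplitude, which explains the factor $10=9+1$. Averaging over $t,u=M_\pi^2-\frac s2(1\mp\beta\cos\theta)$ gives
\begin{equation}
L_R(s)=4\sqrt3\,\eta\,C\left[s-\frac{M^2}{\beta}\ln\frac{2\Delta+s(1+\beta)}{2\Delta+s(1-\beta)}\right],
\label{LR}
\end{equation}
which has a cut for $s\le-\Delta^2/M^2$.

We now include rescattering to all orders. As in \cite{HPS}, we use an Omn\`es function with a finite matching point, here $s_m=(0.8\ {\rm GeV})^2$:
\begin{equation}
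\omega(s)=\exp\left[\frac1\pi\int_{4M_\pi^2}^{s_m}\frac{\delta(x)\,dx}{x-s}\right].
\end{equation}
We make the usual assumptions: cut-plane analyticity, $h_{\rm dir}=o(s^2)$ at infinity, and elastic unitarity below $s_m$. By Watson's theorem, $h_{\rm dir}/(s\,\omega)$ has no cut between $4M_\pi^2$ and $s_m$. It is regular at $s=0$ by {\sl i)}. Its singularity at $s_m$ is integrable because $\delta(s_m)<\pi$. Cauchy's formula, subtracted at $s_A$, then gives
\begin{equation}
h_{\rm dir}(s)=s\,\omega(s)\left[\frac{c}{\omega(s_A)}+(s-s_A)\big(\Phi_\rho+\Phi_{b_1}+\Phi_{\rm left}+\Phi_{\rm right}\big)\right].
\label{rep}
\end{equation}
Each term has the form
\begin{equation}
\Phi(s)=\frac1\pi\int\frac{{\rm Im}f(x)\,dx}{\omega(x)\,x\,(x-s_A)(x-s)}\,.
\label{Phi}
\end{equation}
For the first three we integrate over the left-hand cut, with $f=L_\rho$, $L_{b_1}$ and $h_{\rm dir}-L_\rho-L_{b_1}$ respectively. For the last we take $f=h_{\rm dir}$ and $x>s_m$. We denote by $b(s)$ the integral $\Phi_{\rm left}$ with $\omega$ replaced by $1$.

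Three quantities in (\ref{rep}) are not measured. We assume the following bounds on them:
\begin{equation}
|c|\le0.1\ {\rm GeV}^{-2}\,,\qquad |b(s)|\le1\ {\rm GeV}^{-4}\,,\qquad
\langle|{\rm Im}\,h_{\rm dir}|\rangle\le \bar h=2\,.
\label{hyp}
\end{equation}
The second is needed only at $s_\sigma$ and on $[4M_\pi^2,s_m]$. In the third, the average runs over $x>s_m$ and is weighted with the modulus of the kernel of (\ref{Phi}) at $s_\sigma$. These bounds are hypotheses. The following estimates motivate them but do not prove them.

For $c$, take $\Pi\simeq\frac{5/3}{12\pi^2}\ln(\Lambda^2/M_\rho^2)$ and $\partial\ln M_\rho^2/\partial M_\pi^2\simeq2$ GeV$^{-2}$. Then (\ref{soft}) gives $c\simeq0.05$ GeV$^{-2}$, half of the bound.

For $b$, consider the exchanges above $t_0=2$ GeV$^2$. At leading order in $s/t_0$ we may replace the S-wave by the amplitude at $\cos\theta=1$. Its left-hand cut describes physical backward Compton scattering, with $s=-(t-M_\pi^2)^2/t$ \cite{BEF}. By the Schwarz inequality and the optical theorem, the absorptive part is at most $\sqrt3\,(t-M_\pi^2)\sigma_{\rm tot}/e^2$. Here $\sigma_{\rm tot}$ is the sum of the $V_1\pi$ and $V_2\pi$ absorption cross-sections. Quark counting suggests $\sigma_{\rm tot}\simeq\frac23\sigma_{\gamma p}\lesssim100\ \mu$b. The contribution to $b$ is then at most
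\begin{equation}
\frac{\sqrt3}{\pi e^2}\int_{t_0}^\infty\frac{\sigma_{\rm tot}\,dt}{t^2}\simeq0.8\ {\rm GeV}^{-4}\,,
\end{equation}
with no cancellation assumed between electric and magnetic transitions. The replacement also brings in the higher waves on the right-hand cut. Their main contribution is the helicity-zero $f_2(1270)$, with a two-photon width of $0.25$ keV \cite{DP}. It adds $0.2$ GeV$^{-4}$.

For $\bar h$, note that $L_\rho+L_{b_1}=0.5$ at $s_m$. The S-wave cross-section is $\pi\alpha^2\beta|h|^2/4s$, so $\bar h=2$ means a sustained $65\ {\rm nb\,GeV}^2/s$. This is about the height of the narrow $f_0(980)$ peak. A purely direct scalar at $1.35$ GeV with $\Gamma_{\gamma\gamma}=5$ keV and $\Gamma_{\pi\pi}=300$ MeV would use only one seventh of the allowance.

\bigskip
{\bf Results:}~We take the pole and the total coupling from Moussallam's analysis \cite{Mou}, which uses Roy equations and $\gamma\gamma\to\pi\pi$ data. In GeV,
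\begin{equation}
\sqrt{s_\sigma}=0.442+0.274\,i\,,\quad
g_{\sigma\gamma\gamma}=(-0.31+0.60\,i)\,10^{-2}\,,\quad
g_{\sigma\pi\pi}=1.12+4.63\,i\,.
\end{equation}
The residues of $32\pi T/S$ and $e^2h/S$ are in the ratio $g_{\sigma\pi\pi}:g_{\sigma\gamma\gamma}$, and $T(s_\sigma)=i/2\beta$. Therefore
\begin{equation}
h(s_\sigma)=-\frac{16\pi i}{e^2\beta}\,\frac{g_{\sigma\gamma\gamma}}{g_{\sigma\pi\pi}}=0.815\,e^{-i\,57^\circ}.
\label{htot}
\end{equation}
The overall sign depends on the isospin convention. We have chosen the one with a positive Born term, as eq.~(\ref{loop}) below confirms.

The Appendix gives $\omega(s_\sigma)=1.32\,e^{i\,16.4^\circ}$ and the exchange integrals in closed form. From (\ref{ydef}) and (\ref{rep}),
\begin{align}
y&=\kappa\,(\Phi_0+\epsilon)\,,\qquad
\kappa=\frac{s_\sigma(s_\sigma-s_A)\,\omega(s_\sigma)}{h(s_\sigma)}=0.112\,e^{i\,209^\circ}\ {\rm GeV}^4\,,\nonumber\\
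\Phi_0&=\Phi_\rho+\Phi_{b_1}=(1.79-0.57\,i)\ {\rm GeV}^{-4}\,.
\end{align}
The remainder $\epsilon$ collects the terms in table~\ref{budget}. The allowances on $C$ cover the experimental errors, the finite widths and the neglected strange current. Adding all entries linearly,
\begin{equation}
|\epsilon|\le(2.3+0.94\,\bar h)\ {\rm GeV}^{-4}\le4.2\ {\rm GeV}^{-4}\,.
\label{eps}
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{lc}
Source & Bound [GeV$^{-4}$]\\ \hline
$\Phi_{\rm right}$, eq.~(\ref{right}) & $0.94\,\bar h$\\
$\Phi_{\rm left}$, eq.~(\ref{left}) & $1.13$\\
$c/[\omega(s_A)(s_\sigma-s_A)]$ & $0.24$\\
$C_\rho$, $\pm20\%$ & $0.59$\\
$C_{b_1}$, $\pm30\%$ & $0.33$\\ \hline
\end{tabular}
\caption{Contributions to $|\epsilon|$.}
\label{budget}
\end{table}

With $\epsilon=0$ we find
\begin{equation}
y_0=\kappa\Phi_0=-0.21-0.04\,i\,,\qquad \Gamma_{\rm dir}/\Gamma_{4q}=0.03\,.
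\label{central}
\end{equation}
We allow $|\kappa|$ to vary by $10\%$. Half of this comes from the total width, and half from the pole position and the phase shift. No error on the phase of (\ref{htot}) is given in \cite{Mou}, and we allow $\pm10^\circ$. The independent fit of \cite{MNO} gives the same phase of $g_{\sigma\gamma\gamma}/g_{\sigma\pi\pi}$ within $1^\circ$, up to conventions.

For each $\kappa$, the value of $y$ lies in a disc with centre $y_0=\kappa\Phi_0$ and radius $r=|\kappa|\max|\epsilon|$. The map $y\mapsto y/(1-y)$ sends this disc to another disc, so
\begin{equation}
\max\left|\frac{y}{1-y}\right|=\left|\frac{1-y_0}{D}-1\right|+\frac rD\,,\qquad D=|1-y_0|^2-r^2\,.
\label{mob}
\end{equation}
The least favourable case is $y_0=0.232\,e^{i\,201^\circ}$ with $r=0.52$. There $D=1.217$, and (\ref{mob}) equals $0.068+0.427<1/2$. Under the bounds (\ref{hyp}) we conclude that
\begin{equation}
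\boxed{\ \frac{\Gamma_{\rm dir}}{\Gamma_{4q}}<\frac14\,,\qquad
\Gamma_{4q}>0.48\,\Gamma\,,\qquad -0.76<{\rm Re}\,y<0.31\,.\ }
\label{main}
\end{equation}
Of the four mechanisms in table~\ref{mech}, only the pion loop is compatible with (\ref{main}).

Table~\ref{vary} shows how the bound responds to the inputs. Even with every other error at its worst, $\Gamma_{\rm dir}\ge\Gamma_{4q}$ needs $\bar h>3.7$. The value $y=-5/4$ needs $\bar h>6$. The value $y=1$ needs $\bar h>8$, which is an S-wave cross-section of $1\ \mu$b at 1 GeV.

\begin{table}[h]
\centering
\begin{tabular}{lc}
Input & $\Gamma_{\rm dir}/\Gamma_{4q}$ is below\\ \hline
Reference, $\bar h=2$ & $0.25$\\
$\bar h=1$ & $0.17$\\
$\bar h=3$ & $0.52$\\
$|\kappa|=0.14$ GeV$^4$ (the smaller coupling of \cite{DDV}), phase $\pm15^\circ$ & $0.36$\\
Phase of $\kappa$ uncertain by $\pm45^\circ$ & $0.50$\\ \hline
\end{tabular}
\caption{Eq.~(\ref{mob}) for other inputs.}
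\label{vary}
\end{table}

\bigskip
{\bf Revisiting $\Gamma(S_1\to\gamma\gamma)$:}~Table~\ref{comp} compares the partial widths that follow from (\ref{central}) with earlier work. Our central values resemble those of the unitarized models, although we have fitted no direct coupling. At the central point the two amplitudes interfere destructively, as in \cite{AT}. The bound (\ref{main}) does not establish this sign.

\begin{table}[h]
\centering
\begin{small}
\begin{tabular}{lccccc}
 & This work ($\epsilon=0$) & \cite{AT} & \cite{MNO} & \cite{MNW} & \cite{AS}\\ \hline
Direct & $0.09$ & $0.115^{+0.114}_{-0.115}$ & $0.13\pm0.05$ & $0.16$ & $0.005$\\[2pt]
Four-quark or rescattering & $3.0$ & $0.194^{+0.282}_{-0.113}$ & $2.7\pm0.4$ & $1.89$ & $1$--$2$\\ \hline
\end{tabular}
\end{small}
\caption{Partial widths in keV. Only the first column refers to the definition (\ref{split}).}
\label{comp}
\end{table}

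As a cross-check, we compare $h_{4q}$ with the familiar on-shell pion-loop approximation (see e.g.\ \cite{AS}). With $\ell=\ln\frac{1+\beta}{1-\beta}$, it reads
\[
h_\pi=\frac2{\sqrt3}\left[\frac{4M_\pi^2\,\ell}{s\beta}+32\pi\,T\,\overline G\right],\qquad
\overline G=-\frac{1}{16\pi^2}\left[1+\frac{M_\pi^2}{s}(\ell-i\pi)^2\right].
\]
The function $\overline G$ is the loop function of \cite{AT}. Setting $T=i/2\beta$ moves it to the second sheet:
\begin{equation}
h_\pi(s_\sigma)=-\frac{2i}{\sqrt3\,\pi\beta}\left[1+\frac{M_\pi^2}{s_\sigma}(\ell+i\pi)^2\right]=0.99\,e^{-i\,61^\circ}.
\label{loop}
\end{equation}
Our value is $h_{4q}=(1-y_0)\,h=0.98\,e^{-i\,55^\circ}$. Given the size of $r$, such close agreement is partly accidental.

Eq.~(\ref{loop}) also accounts for the gap between \cite{AT} and the dispersive results. Three factors enter the rescattering width:
{\sl i)} The residue gives $|g_{\sigma\pi\pi}|=4.76$ GeV, whereas the fit of \cite{AT} gives $2\sqrt3\,c_{1d}(M_\sigma^2-2M_\pi^2)/F=2.6$ GeV. This is a factor $3.4$.
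{\sl ii)} The modulus of $16\pi^2\overline G$ is $2.57$ at the pole and $1.32$ at their real mass of $553$ MeV. This is a factor $3.8$.
{\sl iii)} The width is inversely proportional to the mass at fixed coupling. This is a factor $1.25$.
The product is $16$, which turns $0.19$ keV into $3.1$ keV.

The quantity $y$ describes how the state annihilates. It is not a Fock-space probability. Eq.~(\ref{main}) allows a $Q\bar Q$, gluonic or diquark core inside a pion cloud. It does not allow the annihilation of that core, in any of the forms listed in table~\ref{mech}, to account for the coupling.

\bigskip
{\bf Conclusions:}~The direct and four-quark parts of $\sigma\to\gamma\gamma$ can be defined in QCD. The direct part has no pion pole, and its subtraction constant vanishes in the chiral limit, so it can be computed instead of fitted. The model-dependent indication $\Gamma_{\rm dir}/\Gamma_{\rm resc}\le1$ of \cite{AT} becomes the bound $\Gamma_{\rm dir}/\Gamma_{4q}<1/4$ on a ratio of pole residues. The test also separates two four-quark mechanisms. It admits the pion loop and rejects direct diquark--antidiquark annihilation.

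Two limitations remain. We have not reduced the error on the total width. Also, while (\ref{split}) is exact and (\ref{rep}) needs only the standard dispersive assumptions, the numerical bound depends on the hypotheses (\ref{hyp}). These concern matrix elements of conserved isoscalar currents, so lattice QCD can in principle test them.

\section*{Appendix}

All dimensionful numbers below are in powers of GeV. We use $M_\pi=0.1396$, $s_\sigma=0.1203+0.2422\,i$ and $\beta(s_\sigma)=0.9437+0.1367\,i$.

{\sl The Omn\`es function.} In units of $M_\pi$, and with $q^2=s/4-1$, the Roy solution of \cite{CGL} is
\[
\tan\delta=\beta\,(0.220+0.268\,q^2-0.0139\,q^4-0.00139\,q^6)\,\frac{4-36.77}{s-36.77}\,.
\]
It gives $\delta=21.8^\circ$, $39.6^\circ$, $56.2^\circ$, $69.7^\circ$ and $82.0^\circ$ at $\sqrt s=0.4,\,0.5,\dots,0.8$. We replace $\delta/\pi$ by the polygon $d(x)$ through the points
\[
(x_j,d_j)=(0.078,0),\ (0.16,0.128),\ (0.36,0.319),\ (0.64,0.458)\,,
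\]
which follows the phase within $2.5^\circ$. Put $\gamma=d(s_m)=0.458$. Integration by parts gives
\begin{equation}
\ln\omega(s)=\gamma\,[1+\ln(s_m-s)]+\sum_{j=0}^3a_j\,(x_j-s)\ln(x_j-s)\,,
\end{equation}
where $a_j\simeq(1.561,\,-0.606,\,-0.459,\,-0.496)$ are the jumps in the slope of $d$. Hence $\ln\omega(s_\sigma)=0.279+0.287\,i$ and $\omega(s_A)=1.65$. The area under $d$ is $I=0.159$. On both exchange cuts, that is for $x\le-0.56$,
\begin{equation}
1/\omega(x)=1-I/(x_p-x)\,,\qquad x_p=0.49\,,
\label{pade}
\end{equation}
within $0.002$.

{\sl The exchange integrals.} For $\omega=1$, Cauchy's formula reduces (\ref{Phi}) to $\lambda_R(s)=L_R(s)/[s(s-s_A)]$. We have dropped a term proportional to $L_R(s_A)$, which is below $0.01$. Inserting (\ref{pade}) and taking partial fractions,
\begin{equation}
\Phi_R(s_\sigma)=\lambda_R(s_\sigma)-I\,\frac{\lambda_R(s_\sigma)-\lambda_R(x_p)}{x_p-s_\sigma}\,.
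\end{equation}
With the radiative widths of \cite{PDG}, eqs.~(\ref{exch}) and (\ref{LR}) give
\begin{center}
\begin{tabular}{ccccccc}
$R$ & $M$ & $\Gamma_{\pi\gamma}$ [keV] & $C$ & $\lambda_R(s_\sigma)$ & $\lambda_R(x_p)$ & $\Phi_R(s_\sigma)$\\ \hline
$\rho$ & $0.7753$ & $67\pm8$ & $0.652$ & $3.24-0.78\,i$ & $2.54$ & $2.88-0.68\,i$\\
$b_1$ & $1.2295$ & $230\pm60$ & $0.529$ & $-1.16+0.12\,i$ & $-1.01$ & $-1.09+0.11\,i$\\ \hline
\end{tabular}
\end{center}

{\sl The left-hand remainder.} Let $w=\sin\delta/(\pi|\omega|)\ge0$ on $[4M_\pi^2,s_m]$. Cauchy's formula for $b/\omega$ and for $1/\omega$ gives
\[
\Phi_{\rm left}(s)=\frac{b(s)}{\omega(s)}+\int\frac{w(x)\,b(x)\,dx}{x-s}\,,\qquad
\frac1{\omega(s)}=1-\int\frac{w(x)\,dx}{x-s}\,.
\]
The large-$s$ limit of the second identity gives $\int w\,dx=I$. Its imaginary part at $s_\sigma$ gives $\int w\,dx/|x-s_\sigma|^2=0.883$. By the Schwarz inequality,
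\begin{equation}
|\Phi_{\rm left}(s_\sigma)|\le\left(0.756+\sqrt{0.159\times0.883}\,\right)\max|b|=1.13\,\max|b|\,.
\label{left}
\end{equation}

{\sl The right-hand remainder.} For $x>s_m$ we have $-\ln\omega(x)=\int d(x')\,dx'/(x-x')$. The kernel increases with $x'$, and $0\le d\le\gamma$. The integral is therefore largest when the area $I$ is placed, at height $\gamma$, next to $s_m$. With $v=s_m/x$ and $1-I/(\gamma s_m)=0.458$, this gives
\[
\frac1{\omega(x)}\le\left(\frac{1-0.458\,v}{1-v}\right)^{\gamma}.
\]
Changing variables in (\ref{Phi}),
\[
|\Phi_{\rm right}(s_\sigma)|\le\frac{\bar h}{\pi s_m^2}\int_0^1\frac{v\,p(v)\,dv}{(1-v)^\gamma}\,,\qquad
p(v)=\frac{(1-0.458\,v)^\gamma}{(1-0.061\,v)\sqrt{1-0.376\,v+0.179\,v^2}}\,.
\]
On $[0,1]$ the function $p$ peaks near $v=0.2$ and stays below $1.005$. Therefore
\begin{equation}
|\Phi_{\rm right}(s_\sigma)|\le\frac{1.005\,\bar h}{\pi s_m^2\,(1-\gamma)(2-\gamma)}<0.94\,\bar h\,.
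\label{right}
\end{equation}

\end{document}
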